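\documentclass[12pt]{amsart}

\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
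\DeclareMathOperator{\vol}{vol}

\title[Sharp inverse theorems in $\R^d$]{Sharp inverse theorems for $L^q$ norms of convolutions and sumsets, with one subspace per scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in Shmerkin's inverse theorem for $L^q$ norms of convolutions in $\R^d$, all the planes at a given scale can be taken to be translates of one subspace, as he expected. We also determine how the parameters of the theorem depend on each other. With blocks of $L$ dyadic scales and flattening exponent $\e$, the optimal loss exponent is $\delta\asymp (\log L)/L+L/\log(1/\e)$, and for large $L$ the threshold is $\e=2^{-(2d/\delta+O(1))L}$. For sets with small sumset, the loss is linear in the doubling exponent. The proofs use only elementary information theory.
\end{abstract}

\maketitle

\section{Introduction and main results}

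We use the notation of \cite{Shmerkin}. Thus $\cD_k$ is the partition of $\R^d$ into half-open dyadic cubes of side $2^{-k}$, the cube containing $x$ is $\cD_k(x)$, the family of cubes meeting $A$ is $\cD_k(A)$, and their number is $|A|_{2^{-k}}$. We put $[S]=\{0,\ldots,S-1\}$ and $\log=\log_2$. The orthogonal projection onto $V$ is $\pi_V$, the $r$-neighborhood of $X$ is $X(r)$, and $\frac13I$ is the middle third of the cube $I$. For finitely supported $\mu$ we set $\|\mu\|_q^q=\sum_x\mu(x)^q$, and $q'=q/(q-1)$. Constants $C$, $c$, and those implicit in $O(\cdot)$, depend only on $d$.

\begin{definition}
Subsets of the grid $2^{-m}\Z^d\cap[0,1)^d$ are called \textbf{$2^{-m}$-sets}, and probability measures on it are called \textbf{$2^{-m}$-measures}. A $2^{-SL}$-set $A$ is \textbf{$(L,S)$-uniform}, with \textbf{branching numbers} $(R_s)_{s\in[S]}$, if $|A\cap I|_{2^{-(s+1)L}}=R_s$ whenever $s\in[S]$ and $I\in\cD_{sL}(A)$.
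\end{definition}

Shmerkin's inverse theorem \cite[Theorem 1.2]{Shmerkin} describes the pairs $\mu,\nu$ for which $\|\mu*\nu\|_q$ is nearly as large as $\|\mu\|_q$. Our main result is the following strengthening.

\begin{theorem}\label{thm:main}
There is $C=C(d)$ with the following property. Let $q\in(1,\infty)$, $\kappa\in(0,1]$, let $L\ge C$ be an integer, and suppose that
\[
 \delta\ge\kappa+C\,\frac{\log L}{L},\qquad 0<\e\le\frac{1}{qq'}\,2^{-(2d/\kappa+C)L}.
\]
Let $m=SL$ with $S\ge S_0(d,q,L)$, and let $\mu,\nu$ be $2^{-m}$-measures with
\begin{equation}\label{eq:hyp}
 \|\mu*\nu\|_q\ge2^{-\e m}\|\mu\|_q.
\end{equation}
Then there are sets $A\subset\supp\mu$, $B\subset\supp\nu$ and linear subspaces $(V_s)_{s\in[S]}$, of dimensions $k_s$, such that:
\begin{enumerate}
\item[(A1)] $\|\mu|_A\|_q\ge2^{-\delta m}\|\mu\|_q$.
\item[(A2)] $\mu(x)\le2\mu(y)$ for $x,y\in A$.
\item[(A3)] $A$ is $(L,S)$-uniform, with branching numbers $R_s$.
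\item[(A4)] For all $s\in[S]$ and $I\in\cD_{sL}(A)$,
\[
 R_s\ge2^{(k_s-\delta)L}\,\bigl|\pi_{V_s^\perp}(A\cap I)\bigr|_{2^{-(s+1)L}}.
\]
\item[(B1)] $\nu(B)\ge2^{-\delta m}$.
\item[(B2)] $\nu(x)\le2\nu(y)$ for $x,y\in B$.
\item[(B3)] $B$ is $(L,S)$-uniform.
\item[(B4)] For all $s\in[S]$ and $I\in\cD_{sL}(B)$ there is $y_I\in\R^d$ with
\[
 B\cap I\subset\bigcup\cD_{(s+1)L}(y_I+V_s).
\]
\item[(V)] $V_s\ne V_{s+1}$ for at most $C\delta S$ values of $s$.
\end{enumerate}
If $\delta\ge\kappa+CL^{-1/2}$, then we can require in addition:
\begin{enumerate}
\item[(C)] Suitable translates $A'$ of $A$ and $B'$ of $B$ are $2^{-m}$-sets satisfying \textup{(A3), (A4), (B3), (B4)}, and $x\in\frac13\cD_{sL}(x)$ for all $x\in A'\cup B'$, $s\in[S]$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{Shmerkin} only the dimension $k_s$ is attached to the scale. The planes in (A4) and (B4) may vary from cube to cube, and those for $A$ are not related to those for $B$. That they should agree up to translation is stated as an unproved expectation in \cite[Remark 1.4]{Shmerkin}. Theorem \ref{thm:main} confirms it, and (V) adds that the common plane persists over long runs of scales.
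\end{remark}

\begin{remark}
The theorem of \cite{Shmerkin} holds for $L\ge L(\delta)$ and $\e<\e(L)$, with unspecified thresholds. Its one-dimensional predecessor \cite[Theorem 2.1]{Shmerkin19} is also stated qualitatively, and this is the form in which the theorem is applied in \cite{CorsoShmerkin,ShmerkinUsuki}. To our knowledge the bounds above are new even for $d=1$.
\end{remark}

Each restriction on $\delta,L,\e$ in Theorem \ref{thm:main} is needed, already for the weaker conclusion of \cite{Shmerkin}. Given $d$ and $q$, call $(\delta,L,\e)$ \emph{admissible} if, for all large $S$, \eqref{eq:hyp} implies (A1)--(A4) and (B1)--(B4), where in each cube $V_s$ may be replaced by any subspace of dimension $k_s$.

\begin{theorem}\label{thm:sharp}
There is $C=C(d)$ such that, if $L\ge C$, $0<\delta\le1/C$, $\e>0$ and $(\delta,L,\e)$ is admissible, then
\[
 \delta\ge\frac{\log L-1}{L}\qquad\text{and}\qquad\e\le2^{-(2d/\delta-C)L}.
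\]
If \textup{(C)} can always be achieved as well, then $\delta\ge C^{-1}L^{-1/2}$.
\end{theorem}

Hence, for fixed $d$ and $q$, the infimum of the admissible $\delta$ is comparable to
\[
 \frac{\log L}{L}+\frac{L}{\log(1/\e)}
\]
whenever this quantity is small. For fixed small $\delta$ and all large $L$, the supremum of the admissible $\e$ is $2^{-(2d/\delta+O(1))L}$.

For sumsets the dependence is much better. The next result sharpens \cite[Theorem 1.5]{Shmerkin}, again with a single subspace at each scale.

\begin{theorem}\label{thm:sumset}
There is $C=C(d)$ with the following property. Let $S\ge L\ge C$, $m=SL$, $\sigma>0$ and
\[
 \delta\ge C\Bigl(\sigma L+\frac{\log L}{L}\Bigr).
\]
If $A$ is a nonempty $2^{-m}$-set with $|A+A|\le2^{\sigma m}|A|$, then there are $A'\subset A$ and linear subspaces $(V_s)_{s\in[S]}$ such that:
\begin{enumerate}[\rm(i)]
\item $A'$ is $(L,S)$-uniform, with branching numbers $R_s$.
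\item $|A'|\ge2^{-\delta m}|A|$.
\item For all $s\in[S]$ we have $\log R_s\ge(\dim V_s-\delta)L$, and for every $I\in\cD_{sL}(A')$ the set $A'\cap I$ lies in the $2^{-(s+1)L}$-neighborhood of a translate of $V_s$.
\end{enumerate}
\end{theorem}

The term $\sigma L$ is optimal (Remark \ref{rem:sumset-sharp}); here we make no such claim for the term $(\log L)/L$. A suitable choice of $L$ allows $\sigma\asymp\delta^2/\log(1/\delta)$.

The proof in \cite{Shmerkin} combines the asymmetric Balog--Szemer\'edi--Gowers theorem with Hochman's results on convolution powers \cite{Hochman}. We use neither. In Hochman's inverse theorem for entropy \cite[Theorem 2.8]{Hochman} the subspaces do depend only on the scale, but the summands are independent, whereas \eqref{eq:hyp} naturally produces a \emph{dependent} pair with small mutual information. Proposition \ref{prop:entropy} is a quantitative counterpart of Hochman's theorem for such pairs. To prove it, we show that differences of nearby values of one variable are almost periods, in Hellinger distance, of the local distributions of the other, and we build $V_s$ from a few random samples of these differences. Lemma \ref{lem:saturate} then turns this probabilistic information into uniform sets. The sources of several ingredients are discussed in \S\ref{subsec:related}.

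\section{Uniformization lemmas}\label{sec:unif}

From now on $L$ is large in terms of $d$, and $m=SL$. For $s\in\Z$ we abbreviate $r_s=2^{-sL}$ and $Q_s(x)=\cD_{sL}(x)$. The elements of $\cD_{sL}$ are the \emph{cubes of level $s$}, and their subcubes of level $s+1$ are their \emph{children}.

Suppose that subspaces $(V_s)_{s\in[S]}$ are given, and write $k_s=\dim V_s$ and $\pi_s=\pi_{V_s^\perp}$. Declare two children of the same cube of level $s$ equivalent if $\pi_s$ maps their centers into the same half-open cell of the grid of mesh $r_{s+1}/(2d)$. An \emph{$s$-tube} is the union of an equivalence class, and $T_s(x)$ is the $s$-tube containing $x$. If $V_s=\{0\}$, the tubes are just the children. Two facts follow from the definition.
\begin{enumerate}
\item[(T1)] The children in an $s$-tube all meet a common translate of $V_s$, namely the one through the center of any of them. So there are $O(2^{k_sL})$ of them, and the $\pi_s$-image of the tube has diameter $O(r_{s+1})$.
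\item[(T2)] A set of diameter $O(r_s)$ whose $\pi_s$-image has diameter $O(r_{s+1})$ meets $O(1)$ $s$-tubes.
\end{enumerate}

A nonempty $2^{-m}$-set has \emph{type} $(t_s,u_s)_{s\in[S]}$ if it meets exactly $t_s$ tubes in each cube of level $s$ that it meets, and exactly $u_s$ children in each of these tubes. Such a set is uniform, with $R_s=t_su_s$. Our first lemma is Bourgain's pruning argument; see \cite[Lemma 3.4]{KeletiShmerkin}.

\begin{lemma}\label{lem:type}
Every nonempty $2^{-m}$-set $E$ has a subset of some type with at least $(4dL)^{-2S}|E|$ elements.
\end{lemma}
\begin{proof}
The cubes and tubes meeting $E$ form a tree of depth $2S$ in which every node has at most $2^{dL}$ successors. Work from the leaves to the root. At each depth, sort the nodes by the integer part $i$ of the logarithm of their number of surviving successors. Keep the class carrying the most leaves, and keep exactly $2^i$ successors of each of its nodes. All these successors carry equally many leaves, so the step costs a factor of at most $2(dL+1)$.
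\end{proof}

\begin{lemma}\label{lem:one-tube}
Let $Y$ be a random variable with values in a $2^{-m}$-set $F$. There is $F'\subset F$ that meets at most one $s$-tube in each cube of level $s$, for all $s\in[S]$, and satisfies
\[
 \log|F'|\ge\bH(Y)-\sum_{s\in[S]}\bH\bigl(T_s(Y)\mid Q_s(Y)\bigr),
\]
where $\bH$ is Shannon entropy.
\end{lemma}
\begin{proof}
For a cube $I$, let $n(I)$ be the largest size of a subset of $F\cap I$ with the one-tube property. If $I$ has level $s<S$, then $n(I)=\max_T\sum_{J\subset T}n(J)$, where $T$ ranges over the $s$-tubes of $I$ and $J$ over children. The inequality $\log\sum n_J\ge\sum p_J\log(n_J/p_J)$, valid for any probability vector $(p_J)$, gives
\[
 \EE\log n(Q_s(Y))\ge\bH\bigl(Q_{s+1}(Y)\mid T_s(Y)\bigr)+\EE\log n(Q_{s+1}(Y)).
\]
Sum over $s$ and use the chain rule.
\end{proof}

Let $\theta$ be a finitely supported probability measure on $\R^d$. A child $J$ in an $s$-tube $T$ is \emph{$\theta$-heavy} if
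\[
 \theta(J)>L\,2^{-k_sL}\,\theta(T).
\]
An $s$-tube contains at most $2^{k_sL}/L$ heavy children. We put
\[
 \gamma_\theta(w)=\{s\in[S]:Q_{s+1}(w)\text{ is $\theta$-heavy}\}.
\]
Pruning a set as in Lemma \ref{lem:type} may destroy its saturation along $V_s$ at too many levels. The next lemma avoids this by pruning first and adding the saturation afterwards.

\begin{lemma}\label{lem:saturate}
Let $0<\lambda\le L^{-2}$, $0<p\le1$ and $n_0\ge0$. Let $E,E'$ be nonempty $2^{-m}$-sets such that
\[
 \theta\{w:x+w\in E,\ |\gamma_\theta(w)|\le n_0\}\ge p\quad\text{for all }x\in E'.
\]
Then there are $\beta\subset[S]$ and $A\subset E$, of some type $(t_s,u_s)$, such that:
\begin{enumerate}[\rm(a)]
\item $|\beta|\le2n_0+O\bigl(S/L+\log(1/p)/\log(1/\lambda)\bigr)$.
\item $u_s\ge\lambda L^{-1}2^{k_sL}$ for $s\notin\beta$, and $t_s=u_s=1$ for $s\in\beta$.
\item $|A|\ge\lambda^{O(S)}2^{-2dL|\beta|}|E'|$.
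\end{enumerate}
\end{lemma}
\begin{proof}
Put $b_s=2^{k_sL}/L$. Apply Lemma \ref{lem:type} to $E'$ and then keep one child in each tube. This gives $A_1\subset E'$ of type $(a_s,1)$, where by (T1)
\begin{equation}\label{eq:ab}
 \prod_sa_sb_s\ge L^{-O(S)}|E'|.
\end{equation}
Call an $s$-tube \emph{full} for a set $G$ if at least $\lambda b_s$ of its children meet $G$. Call a cube of level $s$ \emph{rich} for $G$ if it contains at least $\lambda a_s$ full $s$-tubes, and \emph{poor} otherwise.

For $\beta\subset[S]$, let $E_{\beta,S}=E$. Obtain $E_{\beta,s}$ from $E_{\beta,s+1}$ by keeping only the cubes of level $s$ that are poor for $E_{\beta,s+1}$ if $s\in\beta$, and only the rich ones if $s\notin\beta$. The sets $E_\beta=E_{\beta,0}$ partition $E$. Later steps remove only whole cubes of level $s$. Hence every cube of level $s$ meeting $E_\beta$ is poor for $E_\beta$ if $s\in\beta$, and rich if $s\notin\beta$. If $E_\beta\neq\emptyset$, we can therefore select from the root down a subset $A$ with
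\[
 (t_s,u_s)=(\lceil\lambda a_s\rceil,\lceil\lambda b_s\rceil)\quad(s\notin\beta),\qquad(t_s,u_s)=(1,1)\quad(s\in\beta).
\]
It satisfies (b), and (c) follows from \eqref{eq:ab} and $a_sb_s\le2^{2dL}$. It remains to bound $n=\min\{|\beta|:E_\beta\ne\emptyset\}$.

Let $x$ be uniform on $A_1$, and let $w$ be independent of $x$ with law $\theta$. Fix $\beta$ and $s\in\beta$. Let $\mathcal H_s$ be the event that $Q_{s+1}(w)$ is not heavy and $Q_{s+1}(x)+Q_{s+1}(w)$ meets $E_\beta$. We claim that
\begin{equation}\label{eq:one-step}
 \PP\bigl(\mathcal H_s\mid Q_s(x),Q_s(w)\bigr)=O(\lambda).
\end{equation}
The set $Q_s(x)+Q_s(w)$ meets $2^d$ cubes of level $s$, and these contain $O(\lambda a_s)$ tubes that are full for $E_\beta$. The cube $Q_{s+1}(x)$ is uniformly distributed among $a_s$ children lying in distinct tubes. So for fixed $w$, by (T2), the set $Q_{s+1}(x)+Q_{s+1}(w)$ meets a given tube with probability $O(1/a_s)$, and some full tube with probability $O(\lambda)$.

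Now fix $x$ and $T_s(w)$ instead. By (T2), $Q_{s+1}(x)+T_s(w)$ meets $O(1)$ tubes. Those that are not full contain $O(\lambda b_s)$ children meeting $E_\beta$. Each of these children meets $Q_{s+1}(x)+J$ for $O(1)$ children $J\subset T_s(w)$, and each $J$ that is not heavy has conditional probability at most $1/b_s$. This proves \eqref{eq:one-step}.

Write the bound in \eqref{eq:one-step} as $\xi^2$, where $\xi=C\sqrt\lambda\le\min(C/L,\lambda^{1/4})$. The event $\mathcal H_s$ is determined by $Q_{s+1}(x)$ and $Q_{s+1}(w)$, so
\[
 \PP\bigl(x+w\in E_\beta,\ \gamma_\theta(w)=\gamma\bigr)\le\xi^{2|\beta\setminus\gamma|}\quad\text{for all }\beta,\gamma\subset[S].
\]
Consequently
\[
 p\le\sum_{|\beta|\ge n,\ |\gamma|\le n_0}\xi^{2|\beta\setminus\gamma|}
 \le\xi^{n-2n_0}\sum_{\beta,\gamma\subset[S]}\xi^{2|\beta\setminus\gamma|-|\beta|+2|\gamma|}
 =\xi^{n-2n_0}(1+\xi)^{2S}.
\]
Taking logarithms gives (a).
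\end{proof}

The last lemma is needed only for (C).

\begin{lemma}\label{lem:center}
The grid $2^{-m}\Z^d\cap[0,1)^d$ splits into $8^{dS}$ classes such that each subset $G$ of a class has a translate $G'$ which is a $2^{-m}$-set with $x\in\frac13Q_s(x)$ for all $x\in G'$, $s\in[S]$. Passing from $G$ to $G'$ preserves uniformity, the branching numbers and \textup{(B4)}. It preserves \textup{(A4)} up to a constant factor.
\end{lemma}
\begin{proof}
Cut the binary expansion of each coordinate into $S$ blocks of length $L$, and classify points by the first three digits of every block. On a given class, replacing all these triples by $100$ is a translation, say by $y$, and it moves points into the middle thirds. If $I$ has level $s$ and meets $G$, then $(G\cap I)+y=(G+y)\cap I'$ for a cube $I'$ of level $s$. Moreover, one translation carries the children of $I$ meeting $G$ onto the children of $I'$ meeting $G+y$. The remaining assertions follow.
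\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Hellinger distance and almost periods}

We write $\bI$ for mutual information and $\bD$ for Kullback--Leibler divergence, and use the chain rule and data processing freely. The Hellinger distance between probability densities is $h(f,g)=\|\sqrt f-\sqrt g\|_{L^2}$. It does not increase when the same (possibly random) map is applied to both distributions, and
\begin{equation}\label{eq:hellinger}
 h^2(f,g)\le\|f-g\|_{L^1}\le2h(f,g),\qquad h^2(f,g)\le\bD(f\,\|\,g).
\end{equation}
Since $g\le2f+2(\sqrt f-\sqrt g)^2$, every bounded $\psi\ge0$ satisfies
\begin{equation}\label{eq:transfer}
 \int\psi g\le2\int\psi f+2\|\psi\|_\infty h^2(f,g).
\end{equation}
For a density $f$ on $\R^d$, put $f(K)=\int_Kf$ and
\[
 \|v\|_f=h\bigl(f,f(\cdot-v)\bigr).
\]
This is an even, subadditive function of $v$, and $\|v\|_g\le\|v\|_f+2h(f,g)$.

\begin{lemma}\label{lem:heavy}
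Given $\theta$ and $V_s$, let $K_s$ be the closed $2\sqrt d\,r_{s+1}$-neighborhood of the union of the $\theta$-heavy cubes of level $s+1$. Let $f$ be a density. Suppose that every $u\in V_s$ with $|u|\le r_s$ is within $3d^2r_{s+1}$ of a vector $\hat u$ with $\|\hat u\|_f\le\rho$. Then $f(K_s)=O(1/L+\rho^2)$.
\end{lemma}
\begin{proof}
If $k_s=0$ there are no heavy cubes. Otherwise, let $K^+$ be the closed $3d^2r_{s+1}$-neighborhood of $K_s$, and let $u$ be uniform in the ball of radius $r_s$ of $V_s$. Fix $z\in\R^d$. By (T2), only $O(1)$ tubes, and hence $O(2^{k_sL}/L)$ heavy cubes, come within $O(r_{s+1})$ of the range of $z+u$. Each is within $O(r_{s+1})$ of $z+u$ with probability $O(2^{-k_sL})$. Thus $\PP(z+u\in K^+)=O(1/L)$. By Fubini's theorem, some $u$ satisfies $f(K_s-\hat u)\le f(K^+-u)=O(1/L)$. Now apply \eqref{eq:transfer} to $f(\cdot-\hat u)$ and $f$, with $\psi=\1_{K_s}$.
\end{proof}

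We will also use a consequence of Cramer's rule and Hadamard's inequality. If $e_1,\ldots,e_k$ are linearly independent and $u=\sum a_ie_i$, then
\begin{equation}\label{eq:cramer}
 |a_i|\le\frac{|u|}{|e_i|}\prod_{l=2}^k\frac{|e_l|}{\dist\bigl(e_l,\spn(e_1,\ldots,e_{l-1})\bigr)}.
\end{equation}

\subsection{An inverse theorem for weakly dependent pairs}

\begin{prop}\label{prop:entropy}
Let $1\le M\le L$ be an integer, $S\ge L^3$, and $\zeta=2^{-2(M+d)L}$. Let $W,Y$ be finitely valued random vectors in $\R^d$, with $Y$ taking values in a $2^{-m}$-set, such that
\[
 \bI(W;Y)+\bI(W+Y;Y)\le\zeta S.
\]
Then there are a finitely valued random variable $\omega$, conditionally independent of $Y$ given $W$, and subspaces $(V_s)_{s\in[S]}$ determined by $\omega$, with the following properties. Here $\theta_\omega$ is the law of $W$ given $\omega$, and $\bH_\omega$ is entropy computed given the value of $\omega$.
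\begin{enumerate}[\rm(i)]
\item $\EE|\gamma_{\theta_\omega}(W)|=O(S/L)$.
\item $\sum_s\bH_\omega(T_s(Y)\mid Q_s(Y))\le dm/M+\Delta(\omega)$, where $\Delta\ge0$ and $\EE\Delta=O(S)$.
\item $V_s\ne V_{s+1}$ for $O(S/M)$ values of $s$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\ell=L^2$ and $j_*=\lfloor S/\ell\rfloor$. For $j\in[j_*]$, the \emph{$j$-th window} consists of the levels $s$ with $j\ell+3L\le s<(j+1)\ell$. Levels lying in some window are \emph{active}. At most $4S/L$ levels of $[S]$ are inactive, and for these we set $V_s=\{0\}$. When $s$ is active, $j$ denotes the index of its window.

\smallskip
\emph{Step 1: local densities.} For $0\le j\le j_*$, let $N_j$ be uniform on $U_j=[0,r_{j\ell})^d$, independently of each other and of $(W,Y)$. Set
\[
 W_j=W+N_j+\cdots+N_{j_*},\qquad Z_j=W_j+Y.
\]
Let $f_j$ be the conditional density of $W_{j+1}$ given $W_j$; it is a random density determined by $W_j$. If $\Omega$ is finitely valued and $(W,\Omega)$ is independent of the noise $(N_j)$, let $f_j^\Omega$ be the conditional density of $W_{j+1}$ given $(W_j,\Omega)$. By \eqref{eq:hellinger},
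\[
 \EE\,h^2(f_j^\Omega,f_j)\le\bI(W_{j+1};\Omega\mid W_j)=\bI(W_{j+1};\Omega)-\bI(W_j;\Omega),
\]
and therefore
\begin{equation}\label{eq:telescope}
 \sum_{j\in[j_*]}\EE\,h^2(f_j^\Omega,f_j)\le\bI(W;\Omega).
\end{equation}
Let $\tau_j$ be the law of $Z_{j+1}$, and let $g_{j,z}$ be the density of its normalized restriction to $z-U_j$ (a fixed density if this restriction vanishes). This is the conditional density of $Z_{j+1}$ given $Z_j=z$. The same argument, with $W+Y$ in place of $W$ and with $\Omega=Y$, gives
\begin{equation}\label{eq:telescopeZ}
 \sum_{j\in[j_*]}\EE\,h^2\bigl(f_j^Y(\cdot-Y),g_{j,Z_j}\bigr)\le\bI(W+Y;Y).
\end{equation}

Let $\bar Y_j$ and $\hat Y_j$ be the lower corners of $Q_{j\ell+3L}(Y)$ and $Q_{(j+2)\ell}(Y)$, respectively. We claim that
\begin{equation}\label{eq:truncate}
 \EE\,\|Y-\hat Y_j\|_{f_j^Y}^2=O(\zeta),\qquad
 \EE\,h^2\bigl(g_{j,Z_j},g_{j,W_j+\bar Y_j}\bigr)=O(\zeta).
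\end{equation}
Note that $\zeta\ge2^{-3L^2}$. For the first bound, condition on $Y$, so that $v=Y-\hat Y_j$ is fixed. The expectation becomes the squared Hellinger distance between the laws of $(W_j,W_{j+1})$ and $(W_j,W_{j+1}+v)$. The second pair is obtained from the first on replacing $(N_j,N_{j+1})$ by $(N_j-v,N_{j+1}+v)$. By data processing and \eqref{eq:hellinger}, the squared distance is $O(|v|/r_{(j+1)\ell})=O(2^{-L^3})$.

For the second bound, let $\partial$ be the set of points within $r_{j\ell+3L}$ of the boundary of $U_j$ in the supremum norm. If $|z-z'|_\infty\le r_{j\ell+3L}$, then the symmetric difference of $z-U_j$ and $z'-U_j$ lies in $z-\partial$, so
\[
 h^2(g_{j,z},g_{j,z'})\le\|g_{j,z}-g_{j,z'}\|_{L^1}\le\frac{2\tau_j(z-\partial)}{\tau_j(z-U_j)}.
\]
The density of $Z_j$ at $z$ is $\tau_j(z-U_j)/\vol(U_j)$. So the expectation of the right side at $z=Z_j$ is at most $2\vol(\partial)/\vol(U_j)=O(2^{-3L^2})$. This proves \eqref{eq:truncate}.

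Since $\hat Y_j$ determines $\bar Y_j$, we can define a function $\psi_j$ with values in $[0,2]$ by
\[
 \psi_j(W_j,\hat Y_j)=h^2\bigl(f_j(\cdot-\hat Y_j),\,g_{j,W_j+\bar Y_j}\bigr).
\]
Pass from the first density to the second through $f_j^Y(\cdot-\hat Y_j)$, $f_j^Y(\cdot-Y)$ and $g_{j,Z_j}$. By \eqref{eq:telescope}--\eqref{eq:truncate},
\begin{equation}\label{eq:psi}
 \sum_j\EE\,\psi_j(W_j,\hat Y_j)=O(\zeta S).
\end{equation}

\smallskip
\emph{Step 2: differences are almost periods.} For each active $s$, draw $Y'_s$ from the conditional law of $\hat Y_j$ given $Q_s(Y)$, using fresh randomness. Put $v_s=\hat Y_j-Y_s'$, so that $|v_s|\le\sqrt d\,r_s$. The points $\hat Y_j$ and $Y'_s$ lie in the same cube of level $j\ell+3L$, whence
\[
 \|v_s\|_{f_j}^2\le2\psi_j(W_j,\hat Y_j)+2\psi_j(W_j,Y_s').
\]
The divergence of the law of $(W_j,\hat Y_j)$ from that of $(W_j,Y'_s)$ equals
\[
 \bI\bigl(W_j;\hat Y_j\mid Q_s(Y)\bigr)\le\bI\bigl(W;Q_{s+2\ell}(Y)\mid Q_s(Y)\bigr).
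\]
By the chain rule, the right sides sum over $s$ to at most $2\ell\,\bI(W;Y)$. Thus \eqref{eq:transfer} and \eqref{eq:psi} yield
\begin{equation}\label{eq:periods}
 \sum_{s\text{ active}}\EE\,\|v_s\|^2_{f_j}=O(L^2\zeta S).
\end{equation}

\smallskip
\emph{Step 3: the subspaces.} Let $\bv^0=(v_s)_{s\text{ active}}$. Using fresh randomness, draw $\bv^1,\ldots,\bv^L$ independently from the conditional law of $\bv^0$ given $W$. Write $\bv^i=(v^i_s)_s$ and put $\omega=(\bv^1,\ldots,\bv^L)$. The sequences $\bv^0,\ldots,\bv^L$ are exchangeable, and each satisfies \eqref{eq:periods}. By conditional independence, and because $\bv^0$ is a random function of $Y$,
\begin{equation}\label{eq:omega}
 \bI(W;\omega)\le L\,\bI(W;\bv^0)\le L\,\bI(W;Y)\le L\zeta S.
\end{equation}

Split each window into $\lceil(\ell-3L)/M\rceil\le\ell/M$ intervals of at most $M$ levels, called \emph{runs}. There are at most $S/M$ runs in all. In each run, start from $V=\{0\}$ and visit the levels $s$ in decreasing order, doing the following.
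\begin{itemize}
\item Record $V_s=V$.
\item As long as one of $v_s^1,\ldots,v_s^L$ has distance greater than $r_{s+1}$ from $V$, select the lexicographically smallest such vector $v$, and replace $V$ by $V+\R v$.
\item Record $V_s^+=V$.
\end{itemize}
At most $d$ vectors are selected in a run. This gives (iii), and also
\begin{equation}\label{eq:jumps}
 \sum_{s\text{ active}}(\dim V_s^+-\dim V_s)\le dS/M.
\end{equation}

Let $\mathcal F_s$ be the event that $\dist(v_s,V_s^+)>r_{s+1}$. We claim that
\begin{equation}\label{eq:loo}
 \PP(\mathcal F_s)\le d/(L+1).
\end{equation}
To see this, perform the procedure in the run of $s$ with all of $\bv^0,\ldots,\bv^L$. Call an index $i$ essential if omitting $\bv^i$ changes the recorded subspaces. Assign to each selected vector one index that supplies it. No other index is essential, so there are at most $d$ essential indices. By exchangeability, $0$ is essential with probability at most $d/(L+1)$. If it is not essential, then $\mathcal F_s$ does not occur.

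\smallskip
\emph{Step 4: proof of} (ii). Let $s$ be active. Given $\omega$ and $Q_s(Y)$, the point $Y_s'$ is independent of $Y$, so we may condition on it without changing the entropy of $T_s(Y)$. Outside $\mathcal F_s$, the point $Y$ is within $O(r_{s+1})$ of $Y'_s+V_s^+$. Since $V_s\subset V_s^+$, this leaves $O(2^{(\dim V_s^+-\dim V_s)L})$ possibilities for $T_s(Y)$. Hence
\[
 \bH_\omega\bigl(T_s(Y)\mid Q_s(Y)\bigr)\le(\dim V_s^+-\dim V_s)L+O(1)+dL\,\PP(\mathcal F_s\mid\omega).
\]
An inactive level contributes at most $dL$. So (ii) follows from \eqref{eq:jumps} and \eqref{eq:loo}.

\smallskip
\emph{Step 5: proof of} (i). For active $s$, let $\rho_s$ be the maximum of $\|v_t^i\|_{f_j}$ over $1\le i\le L$ and all $t$ in the run of $s$. By \eqref{eq:periods}, $\sum_s\EE\rho_s^2=O(L^4\zeta S)$.

Let $e_1,\ldots,e_k$ be the vectors spanning $V_s$, in the order of their selection. If $e_l$ was selected at level $t$, then $s<t<s+M$, and
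\[
 |e_l|\le\sqrt d\,r_t\le\sqrt d\,r_{s+1},\qquad\dist\bigl(e_l,\spn(e_1,\ldots,e_{l-1})\bigr)>r_{t+1}\ge2^{-ML}r_s.
\]
By \eqref{eq:cramer}, any $u\in V_s$ with $|u|\le r_s$ has coefficients $O(2^{(M+d-1)L})$ in this basis. Rounding them to integers gives a vector $\hat u$ with $|u-\hat u|\le d^{3/2}r_{s+1}$ and
\[
 \|\hat u\|_{f_j^\omega}\le O(2^{(M+d-1)L})\rho_s+2h(f_j^\omega,f_j).
\]
Let $K_s$ be the set in Lemma \ref{lem:heavy} for $\theta_\omega$ and $V_s$. It is determined by $\omega$. As $|W_{j+1}-W|\le2\sqrt d\,r_{s+1}$, that lemma gives
\begin{align*}
 \PP\bigl(s\in\gamma_{\theta_\omega}(W)\bigr)&\le\PP(W_{j+1}\in K_s)=\EE f_j^\omega(K_s)\\
 &=O\Bigl(1/L+4^{(M+d-1)L}\,\EE\rho_s^2+\EE\,h^2(f_j^\omega,f_j)\Bigr).
\end{align*}
Inactive levels never belong to $\gamma_{\theta_\omega}(W)$. Summing over $s$, and using \eqref{eq:telescope} and \eqref{eq:omega}, we get
\[
 \EE|\gamma_{\theta_\omega}(W)|=O\bigl(S/L+4^{-L}L^4S+L^3\zeta S\bigr)=O(S/L).\qedhere
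\]
\end{proof}

\subsection{From $L^q$ norms to mutual information}

We now start the proof of Theorem \ref{thm:main}. Let $M=\min(\lceil d/\kappa\rceil,L)$, so that $d/M\le\kappa+d/L$, and let $\zeta=2^{-2(M+d)L}$. If $C$ is large, then $\e\le\zeta/(qq'L^3)$. Increasing $\e$ only weakens \eqref{eq:hyp}, so we assume that $\e=\zeta/(qq'L^3)$.

We first pass to level sets, as in \cite{Shmerkin19}. We have $\|\mu*\nu\|_q\ge2^{-(d+1)m}$, and deleting the atoms of $\mu$ and $\nu$ of mass at most $2^{-(2d+2)m}$ changes this norm by at most $2\cdot2^{-(d+2)m}$. The remaining atoms fall into $O(m)$ dyadic level sets. So there are sets $E\subset\supp\mu$ and $F\subset\supp\nu$, on which $\mu$ and $\nu$ respectively are constant up to a factor $2$, with $\|\mu|_E*\nu|_F\|_q\ge cm^{-2}2^{-\e m}\|\mu\|_q$. For large $S$, this and Young's inequality imply
\begin{gather}
 \|\mu|_E\|_q\ge2^{-2\e m}\|\mu\|_q,\qquad\nu(F)\ge2^{-2\e m},\label{eq:level}\\
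 \|\1_E*\1_F\|_q\ge2^{-2\e m}|E|^{1/q}|F|.\label{eq:indicator}
\end{gather}

\begin{lemma}\label{lem:chain}
There are random vectors $X,W,Y$ with $X\in E$, $X+W\in E$ and $Y\in F$, such that
\begin{gather*}
 \bI(W;Y)+\bI(W+Y;Y)\le\zeta S,\\
 \bH(X\mid W)\ge\log|E|-O(S/L),\qquad\bH(Y\mid W)\ge\log|F|-O(S/L).
\end{gather*}
\end{lemma}
\begin{proof}
Write $\varphi=\1_E*\1_F$. Let $Z^*$ have law $\varphi^q/\|\varphi\|_q^q$ and, given $Z^*$, let $(X^*,Y^*)$ be uniform among the pairs in $E\times F$ with sum $Z^*$. Then
\[
 \bH(Z^*)=q\log\|\varphi\|_q-q\,\EE\log\varphi(Z^*),\qquad\bH(X^*,Y^*)=\bH(Z^*)+\EE\log\varphi(Z^*).
\]
Thus $\log\|\varphi\|_q=\bH(X^*,Y^*)-\bH(Z^*)/q'$. Since $\bH(X^*,Y^*)=\bH(Z^*,Y^*)$, this can be rewritten as
\[
 \log\frac{|E|^{1/q}|F|}{\|\varphi\|_q}=\frac{\log|E|-\bH(X^*)}{q}+\bigl(\log|F|-\bH(Y^*)\bigr)+\frac{\bI(X^*;Y^*)}{q}+\frac{\bI(Z^*;Y^*)}{q'}.
\]
All four terms are nonnegative. By \eqref{eq:indicator}, each of
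\[
 \log|E|-\bH(X^*),\quad\log|F|-\bH(Y^*),\quad\bI(X^*;Y^*),\quad\bI(Z^*;Y^*)
\]
is at most $\iota:=2qq'\e m=2\zeta S/L^2$.

Let $X_0,X_1,\ldots$ be the Markov chain in which $(X_n,X_{n+1})$ has the law of $(X^*,Z^*)$ for even $n$, and the law of $(Z^*,X^*)$ for odd $n$. Put $\xi_n=X_{n+1}-X_n$ and $\Sigma_n=X_n-X_0$. By the Markov property,
\[
 \bI(X_0,\ldots,X_n;\xi_n)=\bI(X_n;\xi_n)\le\iota.
\]
It follows that
\[
 \bI(\Sigma_n;\xi_n)\le\iota,\qquad\bI(X_0;\Sigma_n)\le\sum_{i<n}\bI(X_0;\xi_i\mid\xi_0,\ldots,\xi_{i-1})\le n\iota.
\]
Furthermore,
\[
 \bI(\Sigma_{n+1};\xi_n)=\bH(\Sigma_{n+1})-\bH(\Sigma_n\mid\xi_n)\le\bH(\Sigma_{n+1})-\bH(\Sigma_n)+\iota.
\]
Sum this over $n<2n_*$, where $n_*=4dL/\zeta$. Since $\bH(\Sigma_{2n_*})\le\log|E-E|\le2dm$, some even $n<2n_*$ satisfies
\[
 \bI(\Sigma_{n+1};\xi_n)\le2dm/n_*+2\iota=\zeta S/2+2\iota.
\]
Take $(X,W,Y)=(X_0,\Sigma_n,\xi_n)$. The assertions follow from $3\iota\le\zeta S/2$ and $2n_*\iota=16dS/L$.
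\end{proof}

\subsection{Conclusion of the proof}

Apply Proposition \ref{prop:entropy} to the pair $(W,Y)$ of Lemma \ref{lem:chain}. We may take $\omega$ conditionally independent of $(X,Y)$ given $W$. Then $\bH(X\mid W,\omega)=\bH(X\mid W)$ and $\bH(Y\mid\omega)\ge\bH(Y\mid W)$. Applying Markov's inequality to four nonnegative functions of $\omega$, we fix a value of $\omega$ such that, with $\theta=\theta_\omega$,
\begin{gather}
 \log|E|-\bH_\omega(X\mid W)=O(S/L),\qquad\int|\gamma_\theta|\,d\theta=O(S/L),\label{eq:fixA}\\
 \log|F|-\bH_\omega(Y)=O(S/L),\qquad\Delta(\omega)=O(S).\label{eq:fixB}
\end{gather}
This fixes the subspaces $V_s$.

\smallskip
\emph{The set $A$.} Let $P$ be the law of $(X,W)$ given this value of $\omega$, and let $P'$ be the product of the uniform measure on $E$ with $\theta$. The first quantity in \eqref{eq:fixA} is $\bD(P\|P')$. By the second bound there, for some $n_0=O(S/L)$ the set
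\[
 \mathcal G=\{(x,w):x+w\in E,\ |\gamma_\theta(w)|\le n_0\}
\]
has $P(\mathcal G)\ge1/2$. Data processing gives $\bD(P\|P')\ge P(\mathcal G)\log(1/P'(\mathcal G))-1$. Hence $p=P'(\mathcal G)/2$ satisfies $\log(1/p)=O(S/L)$. The set
\[
 E'=\bigl\{x\in E:\theta\{w:(x,w)\in\mathcal G\}\ge p\bigr\}
\]
has at least $p|E|$ elements.

Lemma \ref{lem:saturate} with $\lambda=L^{-2}$ gives $\beta\subset[S]$ with $|\beta|=O(S/L)$, and $A\subset E$ of type $(t_s,u_s)$ with $|A|\ge L^{-O(S)}|E|$. In view of \eqref{eq:level}, properties (A1)--(A3) hold. If $s\notin\beta$ and $I\in\cD_{sL}(A)$, then $|\pi_s(A\cap I)|_{r_{s+1}}=O(t_s)$ by (T1), while $R_s=t_su_s\ge t_sL^{-3}2^{k_sL}$. This gives (A4). For $s\in\beta$ we redefine $V_s=\{0\}$, which makes (A4) trivial. The new sequence changes value $O(S/M+|\beta|)$ times, which proves (V).

\smallskip
\emph{The set $B$.} Redefining the subspaces raises the sum in Proposition \ref{prop:entropy}(ii) by at most $dL|\beta|$. By \eqref{eq:fixB} and Lemma \ref{lem:one-tube}, there is $F'\subset F$, meeting at most one tube in each cube, with
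\[
 \log|F'|\ge\log|F|-dm/M-dL|\beta|-O(S).
\]
Lemma \ref{lem:type} gives a uniform $B\subset F'$ with $|B|\ge2^{-\kappa m}L^{-O(S)}|F|$. Properties (B1)--(B3) follow using \eqref{eq:level}, and (B4) follows from (T1).

\smallskip
\emph{Property} (C). We make three changes to the argument. First, in the definition of $\mathcal G$ we require $x+w\in E^*$, where $E^*$ is the intersection of $E$ with the class from Lemma \ref{lem:center} that maximizes $P'(\mathcal G)$. Now $\log(1/p)=O(S)$. Second, we apply Lemma \ref{lem:saturate} to $E^*$ and $E'$ with $\lambda=2^{-\sqrt L}$, so that $|\beta|=O(S/\sqrt L)$. Third, we intersect $F'$ with its most popular class before applying Lemma \ref{lem:type}. The losses of $L^{O(1)}$ per level become $2^{O(\sqrt L)}$, which is acceptable if $\delta\ge\kappa+CL^{-1/2}$. Lemma \ref{lem:center} then gives (C). This completes the proof of Theorem \ref{thm:main}. \qed

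\section{Proof of Theorem \ref{thm:sumset}}

The exponential loss in Step 5 above comes from adding many almost periods. When the two summands have the same law, a sum of almost periods can be improved by moving it slightly, and this loss disappears.

\subsection{Almost periods form a local group}

Let $\theta$ be the uniform measure on $A$. Let $X,Y,N$ be independent, with $X,Y$ of law $\theta$ and $N$ a standard Gaussian vector. For $t\in\Z$ put $Z_t=X+Y+r_tN$ and $\Phi(t)=\bI(Z_t;Y)$. By data processing, $\Phi$ is nondecreasing and $0\le\Phi\le\bH(X+Y)-\bH(X)\le\sigma m$. Define
\[
 \eta_s=\Phi(s+4)-\Phi(s-4)+1/L,\qquad\Theta=\sum_{s\in[S]}\eta_s.
\]
Then $1\le S/L\le\Theta\le8\sigma m+S/L$. In this section $f_s$ denotes the density of $X+r_{s+4}N$, and $\|v\|_s=\|v\|_{f_s}$. Since $f_{s-1}$ is a Gaussian smoothing of $f_s$, we have $\|v\|_{s-1}\le\|v\|_s$.

Fix any translate of the partition $\cD_{(s-3)L}$, and let $Q$ be its cell containing $Y$. For $y\in A$, let $\chi(y)$ be the Hellinger distance between $f_s(\cdot-y)$ and the density of $Z_{s+4}$ given that $Y$ lies in the cell of $y$. Then
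\begin{align*}
 \EE\chi(Y)^2&\le\bI(Z_{s+4};Y\mid Q)=\Phi(s+4)-\bI(Z_{s+4};Q)\\
 &\le\Phi(s+4)-\bI(Z_{s-4};Q)=\Phi(s+4)-\Phi(s-4)+\bI(Z_{s-4};Y\mid Q).
\end{align*}
The last term is $O(4^{-L})$, because the divergence between the laws of $y+r_{s-4}N$ and $y'+r_{s-4}N$ is $O(|y-y'|^2/r_{s-4}^2)$. Hence, for every translate of the partition,
\begin{equation}\label{eq:chi}
 \EE\chi(Y)^2\le\eta_s,\qquad\|y-y'\|_s\le\chi(y)+\chi(y')\ \text{ if $y,y'\in A$ share a cell}.
\end{equation}

\begin{lemma}\label{lem:gap}
If $|v|\le r_{s-2}$ and $\|v\|_s\le1/2$, then $v$ is within $O(r_{s+4})$ of a vector $v'$ with $\|v'\|_s\le8\sqrt{\eta_s}$.
\end{lemma}
\begin{proof}
By \eqref{eq:hellinger}, we can couple two copies $(Y_1,N_1)$ and $(Y_2,N_2)$ of $(Y,N)$ so that $Y_2+r_{s+4}N_2=Y_1+r_{s+4}N_1+v$ with probability at least $1/2$. Then $|Y_2-Y_1-v|\le Cr_{s+4}$ with probability at least $0.4$. A random translate of $\cD_{(s-3)L}$ separates two points at distance at most $2r_{s-2}$ with probability $O(2^{-L})$. So for some translate, with probability at least $0.3$, the last inequality holds and $Y_1,Y_2$ share a cell. By \eqref{eq:chi}, each event $\chi(Y_i)>4\sqrt{\eta_s}$ has probability at most $1/16$. Thus some outcome gives a suitable $v'=Y_2-Y_1$.
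\end{proof}

Call $s\in[S]$ \emph{good} if $8\sqrt{\eta_s}\le1/4$. All but $O(\Theta)$ levels are good. Let
\[
 \Gamma_s=\{v:\|v\|_s\le1/4\},\qquad\Gamma_s^*=\{v:\|v\|_s\le8\sqrt{\eta_s}\},
\]
so that $\Gamma^*_s\subset\Gamma_s$ for good $s$.

\begin{lemma}\label{lem:sums}
Let $s$ be good. Any sum of at most $L4^L$ vectors of $\Gamma_s$, each of length at most $Lr_{s+1}$, is within $r_{s+1}$ of a point of $\Gamma_s^*$.
\end{lemma}
\begin{proof}
Add the vectors one at a time, and after each addition use Lemma \ref{lem:gap} to return to $\Gamma_s^*$. The corrections total $O(L4^Lr_{s+4})\le r_{s+1}$. All vectors that arise have length at most $L^2r_{s-1}+r_{s+1}\le r_{s-2}$, so the lemma applies at each step.
\end{proof}

\subsection{The subspaces}

If $s$ is not good, put $V_s=\{0\}$. If $s$ is good, let $V_s$ have maximal dimension among the subspaces $V$ such that
\begin{equation}\label{eq:dense}
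 \text{every $u\in V$ with $|u|\le r_s$ is within $3d^2r_{s+1}$ of a point of $\Gamma_s^*$.}
\end{equation}
Call a good level $s$ a \emph{jump} if some $v\in\Gamma_s$ has $|v|\le\sqrt d\,r_s$ and $\dist(v,V_s)>Lr_{s+1}$.

\begin{lemma}\label{lem:few-jumps}
There are $O(\Theta)$ jumps.
\end{lemma}
\begin{proof}
Suppose that $s$ and $s-1$ are good. Take an orthogonal basis of $V_s$ consisting of vectors of length $r_s$, and use \eqref{eq:dense} to approximate it by $e_1,\ldots,e_{k_s}\in\Gamma_s$. If $s$ is a jump, append the corresponding vector $v$ to this list. Its distance from $\spn(e_1,\ldots,e_{k_s})$ is at least $(L-O(1))r_{s+1}\ge r_{s+1}$.

Let $V$ be the span of the list. By \eqref{eq:cramer}, any $u\in V$ with $|u|\le r_{s-1}$ has coefficients $O(4^L)$, and rounding them to integers moves $u$ by at most $d^{3/2}r_s$. Since $\Gamma_s\subset\Gamma_{s-1}$, Lemma \ref{lem:sums} shows that $V$ satisfies \eqref{eq:dense} at level $s-1$. Hence $k_{s-1}\ge k_s$, with strict inequality if $s$ is a jump.

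For the $O(\Theta)$ remaining values of $s$ we have $k_{s-1}-k_s\ge-d$. The lemma follows because $\sum_{s=1}^{S-1}(k_{s-1}-k_s)\le d$.
\end{proof}

\subsection{Conclusion of the proof}

Let $s$ be good and not a jump. Let $Y'$ be a conditionally independent copy of $Y$ given $Q_s(Y)$. By \eqref{eq:chi} for the untranslated partition, $Y-Y'\in\Gamma_s$ with probability $1-O(\eta_s)$. In that case $Y$ is within $Lr_{s+1}$ of $Y'+V_s$, which leaves $O(L^d2^{k_sL})$ possibilities for $Q_{s+1}(Y)$. Therefore
\[
 \bH\bigl(Q_{s+1}(Y)\mid Q_s(Y)\bigr)=\bH\bigl(Q_{s+1}(Y)\mid Y'\bigr)\le k_sL+O(\log L+L\eta_s).
\]
Each of the other $O(\Theta)$ levels contributes at most $dL$, so
\begin{equation}\label{eq:A-upper}
 \log|A|\le L\sum_sk_s+O(S\log L+L\Theta).
\end{equation}

Next, $|r_{s+4}N|\le r_{s+1}$ with probability at least $1/2$. For good $s$, Lemma \ref{lem:heavy} and \eqref{eq:dense} thus give $\PP(s\in\gamma_\theta(X))\le2f_s(K_s)=O(\eta_s)$. At the other levels there are no heavy cubes. So $|\gamma_\theta(X)|\le n_0$ with probability at least $1/2$, for some $n_0=O(\Theta)$.

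Apply Lemma \ref{lem:saturate} with $E=A$, $E'=\{0\}$, $p=1/2$ and $\lambda=L^{-2}$, and then keep one tube in each cube. We obtain $\beta$ with $|\beta|=O(\Theta)$, and $A''\subset A$ of type $(1,u_s)$, where $u_s\ge L^{-3}2^{k_sL}$ for $s\notin\beta$ and $u_s=1$ for $s\in\beta$. By \eqref{eq:A-upper},
\[
 \log|A''|\ge\log|A|-O(S\log L+L\Theta)\ge\log|A|-O\Bigl(\sigma L+\frac{\log L}L\Bigr)m.
\]
Redefine $V_s=\{0\}$ for $s\in\beta$. The set $A''$ now has the required properties, except that the neighborhoods in (iii) have radius $O(r_{s+1})$.

To correct this, prune from the leaves up, arranging that the part of the set in each cube of level $s$ has diameter at most $r_s/4$. This is true at level $S$. Suppose it holds for the children of a cube $I$ of level $s$, and choose a point of the set in each of the $u_s$ occupied children. By (T1), some $\lceil cu_s\rceil$ of these points form a set of diameter at most $r_s/8$ whose $\pi_s$-image has diameter at most $r_{s+1}/4$. Keep only the corresponding children. What remains in $I$ has diameter at most $r_s/4$ and lies within $r_{s+1}/2$ of a translate of $V_s$. The final set $A'$ has branching numbers $\lceil cu_s\rceil$ and satisfies (i)--(iii). \qed

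\begin{remark}\label{rem:sumset-sharp}
Let $P$ divide $S$, and let $A$ consist of the points $\sum_{s\in[S],\,P\mid s}a_sr_{s+1}$ of a coordinate axis, with integers $0\le a_s<2^{\lfloor L/2\rfloor}$. Then $|A+A|\le2^{\sigma m}|A|$ for $\sigma=1/(PL)$. If $\delta<1/2$, then (iii) forces every $V_s$ to be trivial, so $|A'|\le3^{S/P}$. Hence (ii) requires $\delta\ge\sigma L/3$.
\end{remark}

\section{Proof of Theorem \ref{thm:sharp}}

We give one example for each assertion. Subsets of $\R$ are placed on the first coordinate axis. Recall that if $k_s=0$, then (B4) says that $B$ does not branch at level $s$.

\subsection{The block length}

Let $F$ be the set of points $\sum_{s\in[S]}a_sr_{s+1}$ with integers $1\le a_s<2^L$ and $\sum_s\lfloor\log a_s\rfloor=n$. There are $L^S$ possible sequences $(\lfloor\log a_s\rfloor)_s$ and at most $m$ possible sums, so we can choose $n$ with $|F|\ge2^nL^S/m$. Let $\nu$ be uniform on $F$, and let $\mu$ be uniform on the whole grid. Since $\mu*\nu$ is supported on at most $2^{d(m+1)}$ points, $\|\mu*\nu\|_q\ge2^{-d}\|\mu\|_q$. So \eqref{eq:hyp} holds for large $S$.

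Let $B\subset F$ be uniform, with branching numbers $R_s$. Following the largest available digit at each level leads to a point of $B$ with $a_s\ge R_s$ for all $s$. Thus $|B|\le\prod_sa_s\le2^{n+S}$, and $\nu(B)\le m(2/L)^S$. Letting $S\to\infty$ in (B1) gives $\delta\ge(\log L-1)/L$. In particular $\delta L\ge1$, which we use below.

\subsection{The flattening exponent}

Let $a=\lceil\delta L\rceil+C_1$, where $C_1=C_1(d)$ is a large integer, and let $P$ be the largest integer smaller than $d(L-a-1)/(\delta L)$. As $a=O(\delta L)$, we have $P\ge d/\delta-O(1)$. Since $\delta$ is small, $P\ge2$ and $a\le L/2$. Put $K=2^{PL-a}$ and $K_0=2^{L-a}$.

Fix a smooth function $\psi\ge0$ that is supported in $(0,1/2)^d$ and equals $1$ on $[1/8,3/8]^d$. Let $\mu_0$ be the probability measure on $\Z^d$ proportional to $\psi(\cdot/K)$, and let $\nu_0$ be uniform on $\{1,\ldots,K_0-1\}^d$. The measure $\nu_0$ is symmetric about a lattice point $z_0$. By Taylor's theorem,
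\[
 \bigl(\psi(\cdot/K)*\nu_0\bigr)(z+z_0)-\psi(z/K)=O(K_0^2/K^2),
\]
and the left side vanishes outside a set of $O(K^d)$ lattice points. Therefore
\[
 \|\mu_0*\nu_0\|_q\ge\bigl(1-O(4^{-(P-1)L})\bigr)\|\mu_0\|_q.
\]
For $S$ divisible by $P$, let $\mu$ and $\nu$ be the laws of $\sum_{i=1}^{S/P}2^{a-iPL}\xi_i$, where the $\xi_i$ are independent with law $\mu_0$ and $\nu_0$, respectively. There are no carries between different $i$ in $\mu*\nu$, so all the norms factor. Hence \eqref{eq:hyp} holds whenever $\e\ge4^{-(P-1)L}$.

Let $s\equiv-1\pmod P$. The cubes of level $s+1$ meeting $\supp\mu$ have their lower corners in $2^ar_{s+1}\Z^d$. So for $I\in\cD_{sL}(A)$ and any subspace $V$ of dimension $k$,
\[
 R_s\le O(2^{k(L-a)})\,|\pi_{V^\perp}(A\cap I)|_{r_{s+1}}.
\]
If $C_1$ is large, (A4) forces $k_s=0$. These are the only levels at which $\supp\nu$ branches, so $B$ is a single point. Then $\nu(B)\le2^{-d(L-a-1)S/P}<2^{-\delta m}$, contrary to (B1). Thus admissibility implies
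\[
 \e<4^{-(P-1)L}\le2^{-(2d/\delta-O(1))L}.
\]

\subsection{The centering condition}

Let $b=\lceil\delta L\rceil+C_1$, with $C_1=C_1(d)$ large. Since $\delta$ is small, $3b\le L$. For a large multiple $n$ of $L$, put
\[
 m=bn+L,\qquad\alpha=\sum_{i=1}^b2^{-i(n+3)}.
\]
Let $\mu=\nu$ be uniform on the progression $\{z\alpha:z\in[2^{n-L}]\}$. Then $\|\mu*\nu\|_q\ge\frac12\|\mu\|_q$. Suppose that $A=\alpha\mathcal Z$ and $B$ satisfy the conclusions, including (C). Then for each $s\in[S]$ the set $2^{sL}\alpha\mathcal Z$ lies, modulo $1$, in an arc of length $1/3$.

Take $sL=in-jL$, where $1\le i\le b$ and $0\le j<n/L$. In the expansion of $2^{sL}z\alpha$, the terms of index less than $i$ are integers, the $i$-th term is $2^{-jL-3i}z$, and the later terms sum to at most $2^{-L}$. So $2^{-jL-3i}\mathcal Z$ lies in an arc of length less than $3/8$. This means that the binary digits of $z\in\mathcal Z$ in positions $jL+3i-3,\ldots,jL+3i-1$ take at most four of their eight possible joint values. Hence each digit of $z$ in base $2^L$ takes at most $2^{L-b}$ values.

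Since $\alpha$ is comparable to $2^{-n}$, it follows that $R_s=O(2^{L-b})$ for every $s$. If $C_1$ is large, (A4) forces $k_s=0$ for every $s$, so $B$ is a single point. Now (B1) gives $n-L\le\delta(bn+L)$. Letting $n\to\infty$, we get $1\le\delta b=O(\delta^2L)$. \qed

\section{Connections and applications}

\subsection{Related results and methods}\label{subsec:related}

Khalil \cite{Khalil} deduced from Hochman's theorem an $L^q$ flattening result for measures that do not concentrate near hyperplanes. On the line, Varj\'u \cite{Varju} proved quantitative estimates for the growth of entropy under convolution, and Kittle and Kogler \cite{KittleKogler} recently bounded the entropy lost under addition in terms of local variances. The latter two works concern Shannon entropy and independent summands.

Several devices used above are borrowed. Describing entropy at a scale by adding uniform noise is taken from \cite{Varju}. The chain in Lemma \ref{lem:chain} combines conditionally independent trials, as in Tao's entropic Balog--Szemer\'edi--Gowers lemma \cite{Tao}, with the entropy increments of Kaimanovich and Vershik \cite{KV}, which are also central in \cite{Hochman}. Deducing almost invariance in a Hellinger-type distance from small entropy increments is familiar from the study of random walks; see \cite{BDKY}. Estimate \eqref{eq:loo} is the leave-one-out bound for sample compression schemes; see \cite{FloydWarmuth} for these. Lemma \ref{lem:gap} is a local form of the argument that finds a subgroup near an almost extremizer of Young's inequality \cite{Fournier}.

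\subsection{Additive energy}

Let $\cE(X,X)$ be the number of solutions of $x_1+x_2=x_3+x_4$ in $X$. Inserting Theorem \ref{thm:sumset} into the argument of \cite[\S4.3]{Shmerkin} gives an explicit gain over the trivial bound $|X|^3$.

\begin{corollary}\label{cor:energy}
Let $k\in\{1,\ldots,d\}$, $\lambda\in(0,1/2]$, $K\ge1$, and let $m$ be large in terms of $d,\lambda,K$. Let $X$ be a $2^{-m}$-set with $|X|\ge2^{(k-1+\lambda)m}$. Suppose that
\[
 |X\cap I\cap P(2^{-j})|_{2^{-j}}\le K\,2^{(k-\lambda)(j-i)}
\]
for all $0\le i\le j\le m$, all $I\in\cD_i$ and all affine $k$-planes $P$. Then
\[
 \cE(X,X)\le2^{-\sigma m}|X|^3,\qquad\text{where }\sigma=\frac{c\,\lambda^2}{\log(K/\lambda)}.
\]
\end{corollary}
\begin{proof}
Let $\delta=\lambda/4$ and $L=\lceil C\lambda^{-1}\log(K/\lambda)\rceil$. Let $m'$ be the least multiple of $L$ with $m'\ge m$. Then $X$ is a $2^{-m'}$-set, and the counting hypothesis extends to $j\le m'$.

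Suppose the conclusion fails. The Balog--Szemer\'edi--Gowers theorem \cite[\S2.5]{TaoVu} states that if $\cE(X,X)\ge|X|^3/D$ with $D\ge2$, then some $A\subset X$ has $|A|\ge D^{-O(1)}|X|$ and $|A+A|\le D^{O(1)}|A|$. Take $D=2^{\sigma m}$. If $C$ is large and $c$ is small, Theorem \ref{thm:sumset} applies to $A$ with our $\delta$ and $L$. It gives $A'$ with $|A'|\ge2^{(k-1+\lambda/2)m'}$. Since $R_s=O(2^{k_sL})$, some $s$ has $k_s\ge k$.

Within a cube of level $s$, the $r_{s+1}$-neighborhood of a $k_s$-plane is covered by the $r_{s+1}$-neighborhoods of $O(2^{(k_s-k)L})$ planes of dimension $k$. Hence
\[
 2^{(k_s-\delta)L}\le R_s=O\bigl(K2^{(k_s-\lambda)L}\bigr),
\]
which contradicts the choice of $L$.
\end{proof}

In particular, for Ahlfors-regular sets of a fixed non-integer dimension, the gain is at least a constant multiple of $1/\log(2C_R)$, where $C_R$ is the regularity constant. Energy gains for such sets were first obtained by Dyatlov and Zahl \cite{DyatlovZahl} for $d=1$, and by Cladek and Tao \cite{CladekTao} for $d\ge2$.

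\end{document}
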